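# QUANTUM FERMIONS AND THE HIGGS FIELD OF THE GAUGE THEORY OF GRAVITY

Claude

*Autonomous unpublished manuscript*

*The Higgs character of the tetrad field is usually inferred from the inequivalence of the Dirac matrix representations attached to different tetrad fields. We replace this argument with a classification theorem for quantized fermions. The local observables of a massive Dirac field on a spacelike hypersurface, regarded only as a net of von Neumann algebras, determine its smooth structure, induced metric, shear, and spin structure, and the normal component of the totally antisymmetric torsion. These data form a complete set of invariants. No linearity or differentiability of an isomorphism of nets is assumed. The unbroken symmetry group is computed, and the result is applied to both variants of the gauge theory of gravity.*

**Key words:** gravity, Higgs field, spinor field, torsion, Hadamard state, local observables

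## 1. Introduction

In the gauge theory of gravity on the frame bundle, the metric is a Higgs field [1], [2]. The physical argument for this in [1] rests on Dirac fermions. Each tetrad field $h$ has its own spinor bundle $S^h$ and its own representation of covectors by Dirac matrices, and different tetrad fields give inequivalent representations. It is concluded that fermionic matter fixes the tetrad field. Two variants of the theory are built on this conclusion. One uses a universal spinor bundle, and the other uses a background tetrad field and a Goldstone field.

This argument concerns only the correspondence between covectors and matrices. The bundles $S^h$ themselves can be isomorphic, and there are geometric ways to compare them for different metrics [3], [4]. Moreover, as [1] points out, spontaneous symmetry breaking is a property of a quantum vacuum. We therefore ask whether quantized fermions distinguish two gravitational backgrounds when *every* identification that respects locality is allowed.

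The closest results concern prescribed linear identifications. Ruijsenaars [5], using the Shale–Stinespring criterion [6], showed that the spatial components of an electromagnetic potential change the Fock representation. Deckert and Merkl [7] proved that in Minkowski space the polarization class on a Cauchy surface records exactly the tangential part of the potential. In a fixed curved space-time, the Hadamard states of a Dirac field have a pseudodifferential description [8]–[10], and the quasifree ones are locally quasiequivalent [11]. Ultraviolet particle creation by shear is known from homogeneous cosmology [12]. Implementability of the evolution has been studied for scalar fields [13] and for cosmological Dirac fields [14].

On the geometric side, the sign of a Dirac operator modulo compact operators determines a conformal structure [15], [16]. Abstract isomorphisms of equal-time algebras were considered by Weiner [17]. Under additional hypotheses, he showed that a Poincaré covariant theory is determined by its net on a hyperplane. His theorem needs an unbounded region, and scalar fields of different masses are indeed locally equivalent [18]. We know of no earlier classification of equal-time nets of fermions in gravitational backgrounds.

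Let $X$ be an oriented four-manifold with a tetrad field $h$, its metric $g$ and time orientation, a spin structure, and a general linear connection $K$. All these are smooth. Let $M\subset X$ be a connected spacelike hypersurface without boundary, not necessarily compact or complete. We use the following notation:

- $s$ is the induced Riemannian metric and $\nu$ is the future unit normal.
- $W$ is the Weingarten operator, and its trace-free part $W^\circ$ is the shear.
- $T$ is the totally antisymmetric part of the torsion of $K$, and $\beta=(\nu\rfloor T)|_M$.

For a relatively compact open set $U\subset M$, let $\mathcal A(U)$ be the von Neumann algebra of even elements of the Dirac field in $U$, taken in a Hadamard representation (Section 3). An *isomorphism of nets over a homeomorphism* $f:M\to M'$ is a family of $*$-isomorphisms $\theta:\mathcal A(U)\to\mathcal A'(fU)$ compatible with inclusions. It need not preserve a state or a dynamics.

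**Theorem 1.** *Consider Dirac fields of the same mass $m>0$ on two backgrounds $(h,K,M)$ and $(h',K',M')$. An isomorphism of nets over a homeomorphism $f$ exists if and only if $f$ is a smooth diffeomorphism that respects the spin structures and*
$$
f^*s'=s,\qquad f^*W'^\circ=W^\circ,\qquad f^*\beta'=\beta. \tag{1}
$$
*The isomorphisms over a given such $f$ form a torsor over $O(2)/\{\pm1\}$.*

The condition on spin structures, made precise in Section 5, is empty for simply connected $M$. The theorem applies to arbitrarily small hypersurfaces. It follows from Theorem 2, which covers any multiplet of fermions with external gauge fields and a position-dependent mass matrix. Throughout, the bosonic fields are external and only the fermions are quantized.

## 2. Dirac fields near a hypersurface

The spinor connection induced by $K$ differs from the Levi-Civita spinor connection $\nabla^g$ by a term $\frac14C_{cab}\gamma^a\gamma^b$, where $C_{cab}=-C_{cba}$. This term enters the Hermitian Dirac Lagrangian of [1] only through the anticommutator $\{\gamma^c,\gamma^a\gamma^b\}$. Hence only $C_{[cab]}$ contributes, and this is a fixed nonzero multiple of $T$. The field equation is
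$$
i\gamma^a\nabla^g_a\psi+i\kappa T_{abc}\gamma^a\gamma^b\gamma^c\psi=m\psi, \tag{2}
$$
where $\kappa\ne0$ is a real numerical constant.

Near $M$, we write $g=dt^2-s_t$ and identify the spinor spaces by parallel transport along the normal geodesics. We regard $\psi$ as a spatial half-density, which absorbs the term $\frac12\operatorname{tr}W$. From now on, frame indices are spatial. We set
$$
\alpha^a=\gamma^0\gamma^a,\qquad \iota=\alpha^1\alpha^2\alpha^3,\qquad \mu=im\gamma^0 .
$$
Multiplying (2) by $-i\gamma^0$, we obtain
$$
\partial_t\psi+(D+\mu+c)\psi=0,\qquad D=\alpha^a\nabla_a, \tag{3}
$$
$$
\nabla_a=\nabla^s_a+b_a\iota,\qquad c=b_0\iota. \tag{4}
$$
Here $\nabla^s$ is the spin connection of $s_t$, and $b_0$ is proportional to $T_{123}$. On $M$, we have $\alpha^ab_a\iota=-3\kappa\beta_{ab}\alpha^a\alpha^b$.

We treat the spinor bundle as a *real* Euclidean bundle of rank 8. More generally, a *Dirac system* on an oriented three-manifold $M$ is an equation (3) on a real Euclidean bundle $E\to M$ with the following properties.

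- The endomorphisms $\alpha(\xi)$ are symmetric and linear in $\xi$, and $\alpha(\xi)^2=|\xi|^2_{s_t}$.
- We have $\partial_t\alpha(\xi)=-\alpha(W\xi)$, where $W=\frac12s^{-1}\partial_ts$.
- The connection $\nabla$ is metric, and $\alpha$ is parallel with respect to it and the Levi-Civita connection of $s_t$.
- The endomorphisms $\mu$ and $c$ are skew. The first anticommutes with every $\alpha(\xi)$, and the second commutes with every $\alpha(\xi)$.

In any such system, $\iota$ commutes with $\alpha^a$ and anticommutes with $\mu$. Also $\iota^2=-1$ and $\alpha^1\alpha^2=\iota\alpha^3$. Only the germ of the system at $t=0$ matters, so the interval of $t$ may depend on the compact part of $M$ under consideration.

Henceforth $i$ denotes the imaginary unit of the complexification of $E$, and a bar denotes the corresponding conjugation. Equation (3) becomes $i\partial_t\psi=H\psi$, where $H=-i(D+\mu+c)$ has the principal symbol $\alpha(\xi)$. With $n=\xi/|\xi|$ and $\varepsilon=\alpha(n)$, we have
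$$
\partial_t\varepsilon=-\alpha\big((Wn)^\perp\big), \tag{5}
$$
where $\perp$ denotes the component orthogonal to $n$.

Pseudodifferential operators below are classical and properly supported. The sign $\equiv$ means equality up to an operator with a smooth kernel. The following construction is standard (cf. [8]–[10]).

**Lemma 1.** *There is a smooth family $F(t)$ of order zero, with principal symbol $\varepsilon$, such that*
$$
F^2\equiv1,\qquad i\partial_tF\equiv[H,F]. \tag{6}
$$
*It is unique up to $\equiv$ and can be chosen so that $F=F^*=-\bar F$.*

*Proof.* Suppose that $F^2-1$ has order $-k$ and $R=i\partial_tF-[H,F]$ has order $1-k$. This holds with $k=1$ for any $F$ with principal symbol $\varepsilon$.

The leading symbol $r$ of $F^2-1$ commutes with $\varepsilon$. Adding to $F$ an operator with symbol $-\varepsilon r/2$ lowers the order of $F^2-1$ and leaves $R$ of order $1-k$. Now
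$$
FR+RF=i\partial_t(F^2)-[H,F^2]
$$
has order $-k$, so the leading symbol $\rho$ of $R$ anticommutes with $\varepsilon$. Adding an operator with symbol $\varepsilon\rho/(2|\xi|)$ lowers the order of $R$ and leaves $F^2-1$ of order $-k-1$. Asymptotic summation gives (6).

The leading symbol of the difference of two solutions both commutes and anticommutes with $\varepsilon$, so it vanishes. Since $F^*$ and $-\bar F$ are also solutions, averaging proves the last assertion. ∎

We next compare two systems at $t=0$.

**Lemma 2.** *Let two Dirac systems on $E$ satisfy $\alpha'=\lambda\alpha$ at $t=0$, where $\lambda$ is a smooth positive function. Then $F'(0)-F(0)$ has order at most $-2$ if and only if, at $t=0$,*
$$
D'=\lambda^{1/2}D\lambda^{1/2},\qquad \mu'=\lambda\mu,\qquad W'^\circ=\lambda W^\circ. \tag{7}
$$

*Proof.* By the conformal covariance of the Dirac operator [19], $\lambda^{1/2}D\lambda^{1/2}$ is the Dirac operator of a metric connection for which $\alpha'$ is parallel. The difference of two such connections commutes with $\alpha$. Therefore
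$$
H'=\lambda^{1/2}H\lambda^{1/2}-iV,\qquad V=\alpha^aa_a+(\mu'-\lambda\mu)+(c'-\lambda c),
$$
where the $a_a$ are skew and commute with $\alpha$.

The operator $F'-F$ has order $-1$ at $t=0$. Its leading symbol $\phi$ anticommutes with $\varepsilon$, because $F'^2\equiv F^2\equiv1$. We have
$$
[\lambda^{1/2}H\lambda^{1/2},F]=\lambda^{1/2}[H,F]\lambda^{1/2}+[\lambda^{1/2},F]H\lambda^{1/2}+\lambda^{1/2}H[\lambda^{1/2},F].
$$
The leading symbol of $[\lambda^{1/2},F]$ is a derivative of $\varepsilon$ and hence anticommutes with $\varepsilon$. The last two terms therefore cancel at order zero. The order-zero part of $i\partial_tF'\equiv[H',F']$ now reads
$$
i\partial_t\varepsilon'=2\lambda|\xi|\varepsilon\phi-i[V,\varepsilon]+i\lambda\partial_t\varepsilon .
$$
Put $Y=W'-\lambda W$, and let $(n,v,w)$ be a positive orthonormal frame. Using (5), we find
$$
i\lambda|\xi|\phi=(\mu'-\lambda\mu)+\alpha(v)\Big(a(v)-\tfrac12\iota Y(n,w)\Big)+\alpha(w)\Big(a(w)+\tfrac12\iota Y(n,v)\Big). \tag{8}
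$$
Thus (7) implies $\phi=0$.

Conversely, let $\phi=0$. The first term in (8) anticommutes with $\iota$, while the others commute with it. Hence $\mu'=\lambda\mu$. Taking the anticommutator of the remaining terms with $\alpha(v)$ gives
$$
a(v)=\tfrac12\iota Y(n,w).
$$
The positive frame $(w,v,-n)$ gives the same equation with the opposite sign, since $Y$ is symmetric. So $a=0$, and $Y(n,w)=0$ for all orthogonal $n,w$. The latter means that $Y$ is scalar, and (7) follows. ∎

## 3. Vacuum states and local observables

Let $\mathcal H=L^2(M,E)$ be the real Hilbert space of half-densities. The quantum field is a real-linear family of self-adjoint elements $\Psi(u)$, $u\in\mathcal H$, with $\Psi(u)^2=\|u\|^2$. A quasifree state is given by
$$
\omega(\Psi(u)\Psi(v))=\langle u,(1+G)v\rangle,\qquad G=G^*=-\bar G,\qquad \|G\|\le1 .
$$
We use the microlocal spectrum condition [8]–[10] in the following form. The state is *Hadamard* if $G$ extends continuously to compactly supported distributions and every solution with initial value $(1+G)u$ has its wave front set in $N^+$. Here $N^\pm=\{\tau=\mp|\xi|\}$, and $\tau$ is dual to $t$. From now on, $F$ stands for $F(0)$ when it acts on initial data.

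**Lemma 3.** *A quasifree state is Hadamard if and only if $G\equiv F$. Such states exist.*

*Proof.* Put $\Pi^\pm=(1\pm F)/2$. If $\psi$ is a solution, then $\Pi^\pm\psi$ is a solution up to a smooth error, and $\Pi^\mp\Pi^\pm\psi$ is smooth. On $N^\mp$, the kernel of the symbol of (3) is the range of $(1\mp\varepsilon)/2$. Hence the wave front set of $\Pi^\pm\psi$ lies in $N^\pm$. It follows that $\psi$ has its wave front set in $N^+$ exactly when $\Pi^-\psi(0)$ is smooth.

The Hadamard condition is therefore $\Pi^-(1+G)\equiv0$. Its conjugate is $\Pi^+(1-G)\equiv0$, and the difference of these relations is $G\equiv F$. The converse is immediate.

For existence, take the closure of $F$ and put $Z=(1+F^*F)^{-1}$. With $R=F^2-1$, we have $2Z=1-RZ$ and, by taking adjoints, $2Z=1-ZR$. Hence $Z=\frac12-\frac14R+\frac14RZR\equiv\frac12$. Since $\|FZ\|\le\frac12$, the operator $G=FZ+(FZ)^*$ has all the required properties. ∎

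Every quasifree state is the restriction of a Fock state of the Clifford algebra over $\mathcal H\oplus\mathcal H$ [20]. We work in this irreducible Fock representation, with vacuum $\Omega$. For a relatively compact open set $U$, we define
$$
\mathcal F(U)=\{\Psi(u)\}'',\qquad \mathcal A(U)=\{\Psi(u)\Psi(v)\}'',\qquad u,v\in L^2(U,E).
$$
Two elementary facts will be used.

**(a)** *An element of $\mathcal F(U)$ of definite parity that graded-commutes with all $\Psi(w)$, $w\in\mathcal H$, is a scalar. If it is odd, it is zero.* Such an element also graded-commutes with the fields of the second copy of $\mathcal H$. If it is even, it is scalar by irreducibility. If it is odd, its product with the parity operator is an odd scalar and hence vanishes.

**(b)** *This representation of the fields in $U$ is quasiequivalent to the GNS representation of the restriction of $\omega$ to $U$.* Indeed, the vectors $b\Omega$, where $b$ is a monomial in the fields orthogonal to $L^2(U,E)$, together generate the Fock space under $\mathcal F(U)$. They satisfy $\|ab\Omega\|\le\|b\|\,\|a\Omega\|$ for $a\in\mathcal F(U)$.

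**Lemma 4.** *Take Hadamard states of two Dirac systems on $E$. If $F'-F$ has order at most $-2$, then $\Psi(u)\mapsto\Psi'(u)$ extends to isomorphisms $\mathcal F(U)\to\mathcal F'(U)$ for all $U$.*

*Proof.* Put $C=\frac121_U(1+G)1_U$, and define $C'$ similarly. By (b) and Araki's criterion [20], it suffices to show that $C^{1/2}-C'^{1/2}$ is Hilbert–Schmidt. We use the inequalities
$$
\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1\quad(A,B\ge0),\qquad \big\||A|-|B|\big\|_2\le\sqrt2\,\|A-B\|_2
$$
of [21] and [22], respectively.

The operator $C-1_U(\Pi^+)^21_U$ is the compression of a smooth kernel and is therefore of trace class. By the first inequality, $C^{1/2}-|\Pi^+1_U|$ is Hilbert–Schmidt. The same holds for the primed system. In three dimensions, $(\Pi^+-\Pi'^+)1_U$ is Hilbert–Schmidt, because the order is at most $-2$. The second inequality completes the proof. ∎

In particular, the net does not depend on the Hadamard state, in agreement with [11].

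## 4. Isomorphisms of nets

We fix two Dirac systems and an isomorphism $\theta$ of their nets $\mathcal A$ and $\mathcal A'$ over a homeomorphism $f$. The first step is to recover the fields from the observables. It uses their additivity under fine partitions of space, an idea related to the theory of continuous tensor products [23].

**Lemma 5.** *There is an orthogonal operator $O:\mathcal H\to\mathcal H'$, unique up to sign, such that $OL^2(U,E)=L^2(fU,E')$ for all $U$ and*
$$
\theta(\Psi(u)\Psi(v))=\Psi'(Ou)\Psi'(Ov) \tag{9}
$$
*for all compactly supported $u,v$.*

*Proof.* Let $u,v\in L^2(U,E)$ be orthonormal, and put $y=\theta(\Psi(u)\Psi(v))$. Then $y^*=-y$ and $y^2=-1$. We write $\delta_w$ for the graded commutator with $\Psi'(w)$ and first prove that
$$
\delta_{w_1}\delta_{w_2}\delta_{w_3}y=0. \tag{10}
$$
By continuity, we may assume that the sections $w_j$ are bounded.

Choose a Morse function on $M'$. Its level sets have zero volume, and all but countably many of them also have preimages of zero volume under $f$. Cutting along such levels, we obtain disjoint open sets $V_1,\dots,V_N\subset fU$, each of volume at most $2\operatorname{vol}(fU)/N$. They cover $fU$, and their preimages cover $U$, up to null sets.

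Let $u_k,v_k$ be the restrictions of $u,v$ to $f^{-1}V_k$. Then $y=\sum y_{kl}$, where
$$
y_{kl}=\theta(\Psi(u_k)\Psi(v_l))\in\mathcal A'(V_k\cup V_l),\qquad \|y_{kl}\|\le\|u_k\|\,\|v_l\|.
$$
In $\delta_{w_1}\delta_{w_2}\delta_{w_3}y_{kl}$, each $w_j$ can be replaced with its restriction to $V_k\cup V_l$. This restriction has norm $O(N^{-1/2})$. The left-hand side of (10) therefore has norm at most
$$
\mathrm{const}\cdot N^{-3/2}\sum_{k,l}\|u_k\|\,\|v_l\|\le\mathrm{const}\cdot N^{-1/2}.
$$
Letting $N\to\infty$ proves (10).

By (a), $\delta_{w_2}\delta_{w_3}y$ is a scalar. It is real, bounded, and bilinear in $w_2,w_3$. The Riesz theorem and a second application of (a) give
$$
[y,\Psi'(w)]=\Psi'(Aw),
$$
where $A$ is a bounded real operator with range in $L^2(fU,E')$. Since $y$ is not a scalar, some $b=Aw$ is nonzero. The relation $y^2=-1$ implies that $y$ anticommutes with $[y,\Psi'(w)]=\Psi'(b)$. Hence $\Psi'(Ab)=2y\Psi'(b)$, and
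$$
y=\frac{\Psi'(Ab)\Psi'(b)}{2\|b\|^2}.
$$
The two vectors here are orthogonal because $y$ is skew-adjoint. Thus $y$ is a decomposable bivector in the fields in $fU$.

Now fix a compactly supported unit vector $u_0$. The elements $y_v=\theta(\Psi(u_0)\Psi(v))$, with $v\perp u_0$ compactly supported, form an infinite-dimensional linear space of decomposable bivectors. If the sum of two nonzero decomposable bivectors is decomposable, their planes have a common line. A family of planes that meet pairwise in lines either lies in a three-dimensional space or has a common line. The first case is excluded by dimension.

Let the unit vector $a_0$ span the common line. Then $y_v=\Psi'(a_0)\Psi'(Ov)$ for a unique $Ov\perp a_0$. We put $Ou_0=a_0$. The linear map $O$ is isometric because $y_v^2=-\|v\|^2$. The identity $\theta(\Psi(v)\Psi(w))=-y_vy_w$ gives (9).

Formula (9) fixes $O$ up to sign and shows that $OL^2(U,E)\subset L^2(fU,E')$. The same construction for $\theta^{-1}$ gives $\pm O^{-1}$, and hence equality. ∎

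The relation $O1_UO^{-1}=1_{fU}$ extends from open sets to Borel sets. Hence $f$ and $f^{-1}$ preserve null sets, and $O$ is decomposable. If half-densities are trivialized by the Riemannian volumes, then
$$
(Ou)(f(x))=j(x)^{-1/2}O(x)u(x). \tag{11}
$$
Here $j>0$ is the Radon–Nikodym Jacobian of $f$, and $O(x):E_x\to E'_{f(x)}$ is a measurable field of orthogonal maps. In particular, $E$ and $E'$ have the same rank.

**Lemma 6.** *The operator $1_U(O^{-1}F'O-F)1_U$ is Hilbert–Schmidt for every $U$.*

*Proof.* By Lemma 3, we can replace $F,F'$ with $G,G'$. For a real skew matrix $A$ of finite size and an orthonormal family $e_k\in L^2(U,E)$, put
$$
Q(A)=i\sum A_{kl}\Psi(e_k)\Psi(e_l).
$$
By the Wick rule, its variance in any quasifree state is at most $\mathrm{const}\cdot\|A\|_2^2$. The difference $\omega'(\theta Q(A))-\omega(Q(A))$ is a nonzero multiple of $\operatorname{tr}A(O^{-1}G'O-G)$.

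If the lemma fails, we can choose $A_n$ with $\|A_n\|_2\to0$ for which this difference equals 1. Put $x_n=Q(A_n)-\omega(Q(A_n))$. Then $x_n\Omega\to0$, and the commutator of $x_n$ with each field tends to zero in norm. Thus $x_n\to0$ on a dense set of vectors, and $e^{ix_n}\to1$ strongly.

Isomorphisms of von Neumann algebras are strongly continuous on bounded sets, so $\theta(e^{ix_n})\to1$ strongly. But $(\theta(x_n)-1)\Omega'\to0$, which gives $\theta(e^{ix_n})\Omega'\to e^i\Omega'$. This is a contradiction. ∎

We next prove that $f$ is smooth. The use of double integrals with the conformally invariant measure $dx\,dy/|x-y|^6$ is in the spirit of [24]. We need three results from analysis.

**(i)** A function $u\in L^3(U)$ on a ball $U\subset\mathbf R^3$ belongs to $W^{1,3}(U)$ if
$$
\epsilon\iint_{U\times U}|u(x)-u(y)|^3|x-y|^{\epsilon-6}\,dx\,dy
$$
stays bounded as $\epsilon\downarrow0$ [25].

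**(ii)** A homeomorphism of class $W^{1,3}_{\rm loc}$ between domains in $\mathbf R^3$ is differentiable almost everywhere [26].

**(iii)** A homeomorphism of class $W^{1,3}_{\rm loc}$ between smooth Riemannian three-manifolds is a smooth conformal diffeomorphism if its differential is conformal almost everywhere and its Jacobian has locally constant sign [27], [28].

**Lemma 7.** *The map $f$ is a smooth conformal diffeomorphism.*

*Proof.* The inverse Fourier transform of $\xi/|\xi|$ is a nonzero multiple of $z/|z|^4$. The Frobenius norm of the kernel of $F$ therefore satisfies
$$
|F(x,y)|=c_0\operatorname{dist}(x,y)^{-3}(1+o(1))
$$
near the diagonal, locally uniformly. The constant $c_0>0$ depends only on the rank, so it is the same for $F'$.

Take a small coordinate ball $U$ whose closure is mapped into a coordinate chart. By (11) and Lemma 6,
$$
\rho(x,y)=|F(x,y)|-\sqrt{j(x)j(y)}\,|F'(fx,fy)|\in L^2(U\times U). \tag{12}
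$$
Changing variables, we obtain, for $0<\epsilon<1$,
$$
\iint_{U\times U}\frac{|fx-fy|^{3+\epsilon}}{|x-y|^6}\le C\iint_{fU\times fU}|x'-y'|^{\epsilon-3}+C\|\rho\|_2^2\le\frac{C'}{\epsilon}.
$$
Since $a^3b^\epsilon\le a^{3+\epsilon}+b^{3+\epsilon}$ for $a,b\ge0$, the hypothesis of (i) holds for the components of $f$. Thus $f\in W^{1,3}_{\rm loc}$, and it is differentiable almost everywhere by (ii).

The absolute value of the Jacobian is the volume derivative $j$, so it is positive almost everywhere. Where the differential exists and is invertible, the sign of the Jacobian is the degree of $f$.

Let $L$ be the differential at such a point $x_0$, and use normal coordinates at $x_0$ and $f(x_0)$. For disjoint closed balls $B_1,B_2\subset\mathbf R^3$, relation (12) gives
$$
\|F\|_{L^2(rB_1\times rB_2)}\le\|F'\|_{L^2(f(rB_1)\times f(rB_2))}+\|\rho\|_{L^2(rB_1\times rB_2)}.
$$
As $r\to0$, the last term vanishes, and $r^{-1}f(rB_k)$ eventually lies in any neighborhood of $LB_k$. By scale invariance,
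$$
\iint_{B_1\times B_2}|x-y|^{-6}\le\iint_{LB_1\times LB_2}|x-y|^{-6}.
$$
Shrinking the balls yields $|Lz|^3\le|\det L|\,|z|^3$ for every $z$. All singular values of $L$ are therefore equal, and (iii) applies. ∎

We identify $M'$ with $M$ by means of $f$ and write $s'=\lambda^{-2}s$. On half-densities, $O$ is now multiplication by $O(x)$.

**Lemma 8.** *The field $O(x)$ is smooth, and $O^{-1}\alpha'O=\lambda\alpha$. The operator $O^{-1}F'O-F$ has order at most $-2$.*

*Proof.* We work in a coordinate cube of side $2\pi$, with orthonormal frames of both bundles. Let $u,v$ be smooth sections supported inside it, and put $e_k=e^{ik\cdot x}$ for $k\in\mathbf Z^3$. By Lemma 6, the numbers
$$
I(k)=\langle ve_k,OF(ue_k)\rangle-\langle F'(ve_k),Oue_k\rangle
$$
are square summable.

In this expression, $F$ and $F'$ act only on smooth sections. Their symbol expansions give
$$
I(k)=I_0(k)+I_{-1}(k)+O(|k|^{-2}),
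$$
where $I_p$ is continuous and homogeneous of degree $p$. The remainder is square summable on $\mathbf Z^3$, whereas a nonzero continuous homogeneous function of degree $0$ or $-1$ is not. Hence $I_0=I_{-1}=0$.

The first equality says that $O\varepsilon=\varepsilon'O$ almost everywhere, that is, $O^{-1}\alpha'O=\lambda\alpha$. The terms containing derivatives of $u$ then cancel in the second equality. It becomes the distributional identity
$$
i\,\frac{\partial\varepsilon'}{\partial\xi_l}\,\partial_lO=F'_{-1}O-OF_{-1}, \tag{13}
$$
where $F_{-1}$ and $F'_{-1}$ are the symbols of degree $-1$ in this chart.

Evaluate (13) for three covectors $\xi$ that are orthonormal at a given point. At that point, with $X_a=\alpha'^a\partial_aO$ (no summation), the left-hand sides are nonzero multiples of
$$
X_2+X_3,\qquad X_1+X_3,\qquad X_1+X_2 .
$$
These determine all the first derivatives. The resulting linear map therefore has a smooth left inverse near the point, and (13) gives $\partial_lO=L_l(x)O$ with smooth linear maps $L_l(x)$. Induction on Sobolev regularity shows that $O$ is smooth.

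Finally, $I_0=I_{-1}=0$ says that the symbols of degrees $0$ and $-1$ of $OF-F'O$ vanish. ∎

**Theorem 2.** *The nets of observables of two Dirac systems are isomorphic over a homeomorphism $f$ if and only if both of the following hold:*

1. *The map $f$ is a smooth conformal diffeomorphism, with $f^*s'=\lambda^{-2}s$.*
2. *There is a smooth orthogonal bundle isomorphism $O:E\to E'$ over $f$ such that the primed system, pulled back by $O$, satisfies (7).*

*Formula (9) gives a bijection between the isomorphisms over $f$ and the pairs $\pm O$. Each of these isomorphisms extends to the field algebras.*

*Proof.* Lemmas 5–8 produce $O$ and reduce the necessity to Lemma 2. Conversely, the first equation in (7) implies $\alpha'=\lambda\alpha$. Lemmas 2 and 4 then give isomorphisms of the field algebras. They are compatible with inclusions and preserve parity. ∎

An electromagnetic potential enters $D$ through its tangential part and $c$ through its normal part. For a fixed metric and $O=1$, Theorem 2 thus contains a local form of the criterion of [7].

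## 5. Tetrad and Goldstone fields

We return to the Dirac field (2). Its real bundle is $E=S_{\mathbf R}\oplus S_{\mathbf R}$, where $S_{\mathbf R}$ is the rank-four bundle of Majorana spinors. The operators $\alpha^a$ and $\mu/m$ generate the full real matrix algebra $\operatorname{End}S_{\mathbf R}$.

For an isometry $f:M\to M'$, the maps $S_{\mathbf R}\to f^*S'_{\mathbf R}$ that intertwine these operators form a real line bundle $\ell_f$. The spin connections induce on $\ell_f$ a metric connection, which is flat with holonomy in $\{\pm1\}$. We say that $f$ *respects the spin structures* if $\ell_f$ is trivial. This definition also covers isometries that reverse the orientation.

*Proof of Theorem 1.* We apply Theorem 2. Since $\mu^2=\mu'^2=-m^2$, the second equation in (7) forces $\lambda=1$. Thus $f$ is an isometry preserving the shear, and $O$ intertwines $\alpha$ and $\mu$.

After pulling back by $O$, the equation $D'=D$ is equivalent to equality of the connections (4):
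$$
(\nabla^{s'}-\nabla^s)+(b'\iota'-b\iota)=0 .
$$
The first bracket commutes with $\mu$, because $\mu$ is parallel for both spin connections. The second anticommutes with $\mu$. As $\mu$ is invertible, both brackets vanish.

The vanishing of the second bracket is $f^*\beta'=\beta$. The vanishing of the first says that $O$ is a parallel orthogonal section of $\ell_f\otimes\operatorname{Mat}_2(\mathbf R)$. Such sections exist exactly when $\ell_f$ is trivial, and they then form a torsor over $O(2)$.

Conversely, if (1) holds, each such section satisfies (7) with $\lambda=1$. The sections $\pm O$ give the same isomorphism of observables. ∎

Every triple $(s,W^\circ,\beta)$ occurs. It suffices to take $s_t=s+2t\,sW^\circ$ near $M$ and a connection with $T=dt\wedge\beta$. The list of invariants therefore has no redundancy. The mean curvature, the nonmetricity, and all other components of the torsion are invisible on a single hypersurface.

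For example, a homogeneous slice of a spatially flat Friedmann universe has the same net as a hyperplane in Minkowski space. A slice of an anisotropic Kasner universe does not, although its induced metric is also flat. For different masses, the same proof gives $m'^2f^*s'=m^2s$. Thus Dirac fields of different masses are inequivalent over the identity map of any ball, in contrast with the scalar fields of [18].

We can now identify the symmetry breaking. The Clifford $C^*$-algebras of the fields depend only on the spaces $L^2(U,E)$. Their net admits all diffeomorphisms of $M$ and all measurable $O(8)$ gauge transformations. The choice of a Hadamard vacuum changes this as follows.

**Corollary 1.** *The automorphism group of the net $\mathcal A$ is an extension by $O(2)/\{\pm1\}$ of the group of isometries of $(M,s)$ that preserve $W^\circ$, $\beta$, and the spin structure. In particular, it has dimension at most seven.*

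This follows from Theorem 1 with $M'=M$. The kernel consists of the constant phase rotations and charge conjugation. A diffeomorphism outside this isometry group cannot be implemented on the observables, even by a nonlinear transformation of the fields.

The assertion of [1] that fermionic matter fixes the tetrad field takes the following form.

**Corollary 2.** *Let $(h,K)$ and $(h',K')$ be backgrounds on $X$ with the same time orientation and a common spacelike tangent hyperplane at each point. Suppose that their nets are isomorphic over the identity on every sufficiently small hypersurface spacelike for both. Then $g'=g$ and $T'=T$.*

*Proof.* At each point, the common spacelike hyperplanes form a nonempty open set. By (1), the two metrics agree on an open set of vectors, so $g'=g$. Then $\nu\rfloor(T'-T)=0$ for an open set of unit normals, so $T'=T$. ∎

If the gravitational field equations hold, one hypersurface is enough.

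**Corollary 3.** *Let two backgrounds solve the vacuum Einstein equations with the same cosmological constant $\Lambda$, and let their nets be isomorphic over $f$. Then $f$ identifies their Cauchy data, unless the mean curvatures are nonzero constants of opposite signs. Apart from this case, their maximal globally hyperbolic developments are isometric.*

*Proof.* With $\tau=\operatorname{tr}W$, the constraint equations are
$$
\tfrac23\,d\tau=\operatorname{div}W^\circ,\qquad \tfrac23\tau^2=2\Lambda-R(s)+|W^\circ|^2 .
$$
By (1), $\tau'-\tau$ is constant and $\tau'^2=\tau^2$. Either $\tau'=\tau$, or $\tau'=-\tau$ is a nonzero constant. The last assertion follows from the uniqueness of the maximal development [29]. ∎

Finally, consider the second variant of [1]. There the fermions are sections of one bundle $S^{h_0}$ for all Goldstone fields $q$, and their Lagrangian is the Dirac Lagrangian of the effective tetrad field $\widetilde h=qh_0$. Theorem 1 therefore applies with $\widetilde h$ in place of $h$.

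**Corollary 4.** *The net of the second variant is isomorphic to the net of the first variant with tetrad field $\widetilde h$, the same connection, and the corresponding spin structure. It is isomorphic over the identity of $M$ to the net of the background $h_0$ if and only if $\widetilde h$ and $h_0$ give the same $s$, $W^\circ$, $\beta$, and spin structure on $M$.*

Thus the quantized fermions single out the effective geometry and retain no separate information about the background tetrad field. Although all Goldstone fields share one classical spinor bundle, a change of $q$ that alters the induced metric or the shear at even one point changes the net of observables near that point.
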